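\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\LARGE\bf Time-Optimal Frictionless Atom Cooling\\ in Arbitrary Potentials of Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We pose frictionless cooling as a minimum-time problem for the Schr\"odinger equation in $n$ dimensions. The control is the entire potential, subject to $-u_1\le\nabla^2V\le u_2$, so anharmonic traps, rotating traps and interactions between particles are allowed. For $u_1\ge1$ and $1\le u_2\le u_1+2$ we solve the problem exactly, for every $n$ and every temperature: the harmonic bang-bang control with one switching is optimal, and it is unique up to uniform forces. For other bounds and any positive temperature, harmonic controls are still exactly optimal when $n=1$. In higher dimensions no potential gains more than a quarter period of the stiffest allowed trap, whatever the dimension and the cooling factor. The lower bounds hold even for approximate transfer. They extend the quantitative third law of the parametric oscillator to this whole class of many-body dynamics.
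\end{abstract}

\section{INTRODUCTION}

Optimal control is now a standard tool for manipulating quantum systems \cite{Mabuchi}, and it plays a central part in the design of shortcuts to adiabaticity \cite{Review}. Exact minimum times are known mainly for models that reduce to a few ordinary differential equations. For the Schr\"odinger equation itself, even estimating a minimum time is difficult \cite{BCT}.

Frictionless cooling is a basic task of this kind. A trap is opened from frequency $\omega_0$ to $\omega_T<\omega_0$ without changing the level populations, so that the temperature falls by the factor $\omega_0/\omega_T$. The duration of this step limits the cooling rate of a quantum Otto refrigerator. Its divergence as $\omega_T\to0$ is a quantitative form of the third law of thermodynamics.

Bang-bang controls for this task were introduced in \cite{Salamon}, and expulsive potentials were shown to shorten it in \cite{Chen}. Stefanatos, Schaettler and Li \cite{SSL} obtained the optimal synthesis for a harmonic trap with $-u_1\le\omega^2(t)/\omega_0^2\le u_2$. Later work treated real frequencies \cite{StefTAC} and collections of oscillators with a common frequency \cite{HAS}, and showed that the attainable temperature decays exponentially with the available time \cite{Hoffmann,StefExp}. In all these results the control is the single function $\omega(t)$. Anharmonicity has been studied as a perturbation to be minimized \cite{Lu} and as a resource to be optimized within families of potentials \cite{Casulleras}. These works do not decide whether a potential of another shape, or a coupling between particles, can cool faster. The general third law of \cite{Masanes} concerns different resources, and it is asked in \cite{StefExp} whether the exponential bound can be proved for more general quantum systems.

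In this article we keep the curvature bounds of \cite{SSL} and let the shape of the potential be arbitrary. Let $T_*$ be the minimum time for harmonic traps and $\mathcal T$ the minimum time for all potentials, in units of $1/\omega_0$. Theorem \ref{main} states that $\mathcal T=T_*$ in every dimension and at every temperature if $u_1\ge1$ and $1\le u_2\le u_1+2$. This range includes all symmetric bounds $u_1=u_2\ge1$. For the remaining bounds, at positive temperature, it gives $\mathcal T=T_*$ in one dimension and
\[
T_*-\frac{\pi}{2\sqrt{u_2}}\le\mathcal T\le T_*
\]
in every dimension. The corresponding statement for the width of the cloud is false: a rotating trap can make it grow exponentially faster than the steepest inverted parabola does (Section \ref{examples}).

Two arguments are used. The first works with the second moments, as in \cite{Salamon,HAS}, and with the Lewis--Riesenfeld invariant \cite{Lewis}. For a general potential the moment equations do not close, and we control the missing terms through the passivity of Gibbs states \cite{Pusz}. The second follows wave packets along classical trajectories, as in \cite{BCT}, and then applies a topological argument to the classical flow. There we obtain a volume bound from intersection points and Crofton's formula, in the manner of the Kleiner--Oh theorem \cite{Oh}, and combine it with a Riccati comparison of the kind familiar in Riemannian geometry.

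\section{FORMULATION AS A CONTROL PROBLEM FOR THE POTENTIAL}

We use units with $\hbar=m=\omega_0=1$ and consider
\begin{equation}\label{schr}
i\partial_t\psi=\left[\tfrac12|p|^2+V(t,x)\right]\psi,\qquad x\in\R^n,\quad p=-i\nabla .
\end{equation}
For $N$ particles in three dimensions $n=3N$, and $V$ is the total potential, including interactions. Throughout, $u_2\ge1$ and $-u_1<u_2$. Negative values of $u_1$ describe traps that must remain confining.

\begin{definition}
A real, measurable, locally bounded potential on $[0,T]\times\R^n$ is \emph{admissible} if it is smooth in $x$, each derivative $\partial_x^\alpha V$ with $|\alpha|\ge2$ is bounded, and
\begin{equation}\label{hess}
-u_1I\le\nabla^2V(t,x)\le u_2I .
\end{equation}
\end{definition}

No uniform bound is placed on the higher derivatives or on the linear part of $V$. For admissible $V$, equation (\ref{schr}) has a unitary propagator $U(t)$ which preserves the Schwartz space \cite{Fujiwara}. We write $\Phi_t$ for the classical flow of $\dot x=p$, $\dot p=-\nabla V$ on $\R^{2n}$.

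Put $\gamma=(\omega_0/\omega_T)^{1/2}>1$ and
\[
H=\tfrac12(|p|^2+|x|^2),\qquad H_\gamma=\tfrac12(|p|^2+\gamma^{-4}|x|^2).
\]
The initial state is $\rho_\beta=e^{-\beta H}/\tr e^{-\beta H}$ with $0<\beta\le\infty$, where $\beta=\infty$ means the ground state. The dilation $(S\psi)(x)=\gamma^{-n/2}\psi(x/\gamma)$ satisfies $SHS^*=\gamma^2H_\gamma$ and acts on phase space by $D(x,p)=(\gamma x,p/\gamma)$. The target is $\sigma=S\rho_\beta S^*$, the Gibbs state of $H_\gamma$ at a temperature $\gamma^2$ times lower.

A \emph{harmonic control} is a potential $V=u(t)|x|^2/2$ with $-u_1\le u\le u_2$. Let $M_u(t)\in SL_2(\R)$ be the fundamental matrix of $\ddot y+uy=0$, and let $b_u(t)$ be the Euclidean norm of its first row. Then $b=b_u$ solves the Ermakov equation
\begin{equation}\label{erm}
\ddot b+ub=b^{-3}
\end{equation}
with $(b,\dot b)(0)=(1,0)$. If $(b,\dot b)(T)=(\gamma,0)$, then $U(T)\rho_\beta U(T)^*=\sigma$ \cite{Lewis,Chen}. The problem solved in \cite{SSL} for $u_1\ge1$ is the following.

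\begin{problem}\label{p1}
Find the least time $T_*$ in which a harmonic control steers $(b,\dot b)$ from $(1,0)$ to $(\gamma,0)$.
\end{problem}

When $u_1\ge1$ we set $\kappa=\sqrt{u_1}$, and we always set $\nu=\sqrt{u_2}$. The solution of (\ref{erm}) leaving $(1,0)$ with $u=-u_1$, and the solution with $u=u_2$ a time $s$ before it reaches $(\gamma,0)$, are given by
\[
b_X(t)^2=\cosh^2\kappa t+\kappa^{-2}\sinh^2\kappa t,\qquad
b_Y(s)^2=\gamma^2\cos^2\nu s+(\gamma\nu)^{-2}\sin^2\nu s .
\]
The first is strictly increasing, and the second is strictly decreasing on $[0,\pi/2\nu]$. They join with equal position and velocity at $t=t_X>0$ and $s=t_Y\in(0,\pi/2\nu)$. The resulting \emph{one-switching control} has duration \cite[Theorem 2]{SSL}
\begin{equation}\label{T0}
T_0=t_X+t_Y=\frac1\kappa\sinh^{-1}\sqrt{\frac{u_1(\gamma^2-1)(u_2\gamma^2-1)}{\gamma^2(u_1+u_2)(u_1+1)}}
+\frac1\nu\sin^{-1}\sqrt{\frac{u_2(\gamma^2-1)(u_1\gamma^2+1)}{(u_1+u_2)(u_2\gamma^4-1)}} .
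\end{equation}

We enlarge the class of controls and also relax the terminal condition. Call $T$ \emph{feasible} if there are admissible potentials $V_k$ on $[0,T]$ whose propagators satisfy $U_k(T)\rho_\beta U_k(T)^*\to\sigma$ in trace norm.

\begin{problem}\label{p2}
Find the infimum $\mathcal T$ of the feasible times.
\end{problem}

Clearly $\mathcal T\le T_*$. For $T<\mathcal T$, the target lies at a positive distance from all states that can be reached at time $T$.

\section{OPTIMAL SOLUTION}

Let $\hat z=(x,p)$, and let $W(z)$ be the phase-space translation with $W(z)^*\hat zW(z)=\hat z+z$. We begin with an estimate that is uniform over all admissible potentials.

\begin{lemma}[Localization]\label{loc}
For $z\in\R^{2n}$ and a Schwartz function $\varphi$,
\[
U(t)W(z)\varphi=W(\Phi_t(z))\varphi_t,\qquad\|H\varphi_t\|\le e^{Ct}\|H\varphi\|,
\]
where $C$ depends only on $n,u_1,u_2$.
\end{lemma}

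\begin{IEEEproof}
Let $x_t$ be the position component of $\Phi_t(z)$. Up to a phase, $\varphi_t$ evolves under $H+G$, where
\[
G(t,x)=V(t,x_t+x)-V(t,x_t)-\nabla V(t,x_t)\cdot x-\tfrac12|x|^2 .
\]
By (\ref{hess}), $|\nabla G|\le C|x|$ and $|\Delta G|\le C$. Since $[H,G]=-\nabla G\cdot\nabla-\frac12\Delta G$ and quadratic expressions in $x,p$ are $H$-bounded, $\|[H,G]\varphi_t\|\le C\|H\varphi_t\|$. Hence $\frac{d}{dt}\|H\varphi_t\|^2\le2C\|H\varphi_t\|^2$.
\end{IEEEproof}

\subsection{Second moments}

Brackets denote expectations in $\rho(t)=U(t)\rho_\beta U(t)^*$. Put $E=\tr\rho_\beta H$, $\tilde x=x-\av x$, $\tilde p=p-\av p$, and
\[
a=\frac{\av{|\tilde x|^2}}E,\qquad r=\frac{\av{\tilde x\cdot\tilde p+\tilde p\cdot\tilde x}}{2E},\qquad c=\frac{\av{|\tilde p|^2}}E .
\]
Initially $(a,r,c)=(1,0,1)$, and the target has $(a,r,c)=(\gamma^2,0,\gamma^{-2})$.

We compare the evolution with a reference solution $b>0$ of (\ref{erm}) for a constant $u$. Let $F=\nabla V-ux-\av{\nabla V-ux}$ be the centered deviation of the potential gradient from its reference value, and define
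\[
f=\frac{\av{|F|^2}}E,\qquad g=\frac{\av{\tilde x\cdot F}}E,\qquad
J=\tfrac12\left[b^2c-2b\dot br+(\dot b^2+b^{-2})a\right]-1 .
\]
Thus $J$ is the relative excess of the Lewis--Riesenfeld invariant over its minimum. Finally put $\eta=a/b^2-1$ and let $\dot\theta=b^{-2}$.

\begin{lemma}[Moment relations]\label{mom}
We have $ac\ge1$, $J\ge0$ and, almost everywhere,
\begin{equation}\label{Jdot}
\dot J^2\le2b^2fJ .
\end{equation}
For any times $t_0,t$, with $\delta\theta=\theta(t)-\theta(t_0)$,
\begin{equation}\label{green}
\eta(t)=\eta(t_0)\cos2\delta\theta+\tfrac12(b^2\dot\eta)(t_0)\sin2\delta\theta
+\int_{t_0}^t\sin2(\theta(t)-\theta(\tau))\left(\frac{2J}{b^2}-g\right)d\tau .
\end{equation}
Moreover, $f\le(u_1+u_2)g$ if $u=-u_1$, and $f\le-(u_1+u_2)g$ if $u=u_2$.
\end{lemma}

\begin{IEEEproof}
With $h=\av{\tilde p\cdot F+F\cdot\tilde p}/2E$, the Heisenberg equations give
\begin{equation}\label{heis}
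\dot a=2r,\qquad\dot r=c-ua-g,\qquad\dot c=-2ur-2h .
\end{equation}
Together with (\ref{erm}) they yield $\dot J=-b(bh-\dot bg)$.

Since $\rho_\beta$ is a nonincreasing function of $H$, no unitary transformation lowers its mean energy. This is passivity \cite{Pusz}. For any $b>0$ and real $v,s$, the operator
\[
\tfrac12\left(|b(\tilde p+sF)-v\tilde x|^2+b^{-2}|\tilde x|^2\right)
\]
is unitarily equivalent to $H$. Indeed $F$ is a gradient, so a gauge transformation, a translation and a dilation suffice. Its expectation is therefore at least $E$. Taking $s=v=0$ and optimizing over $b$ gives $ac\ge1$. Taking the reference values $b$ and $v=\dot b$ gives
\[
J-s\dot J+\tfrac12s^2b^2f\ge0\quad\text{for all }s\in\R .
\]
This proves $J\ge0$ and (\ref{Jdot}).

Next, (\ref{heis}) gives $\ddot a=2c-2ua-2g$. Expressing $c$ through $J$ and substituting $a=b^2(1+\eta)$, we find
\[
\frac{d}{dt}(b^2\dot\eta)+\frac{4\eta}{b^2}=\frac{4J}{b^2}-2g,
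\qquad\text{that is,}\qquad\frac{d^2\eta}{d\theta^2}+4\eta=4J-2b^2g .
\]
Variation of constants gives (\ref{green}).

If $u=-u_1$, then $F(x)-F(x')=A(x-x')$ for a symmetric matrix with $0\le A\le(u_1+u_2)I$. Hence
\[
|F(x)-F(x')|^2\le(u_1+u_2)(x-x')\cdot(F(x)-F(x')) .
\]
Averaging over two independent samples of the position distribution gives $f\le(u_1+u_2)g$. For $u=u_2$, apply the same argument to $-F$.
\end{IEEEproof}

In (\ref{green}) the excitation $J$ helps the cloud to expand. By (\ref{Jdot}) it can be produced only at the price of $g$, which hinders expansion. The next lemma is what shows that the price is too high.

\begin{lemma}[Weight inequality]\label{weight}
Let $u_1\ge1$ and $u_2\le u_1+2$. Take $b=b_X$, fix $t_1>0$, and put
\[
\mu(t)=b^{-2}\sin2(\theta(t_1)-\theta(t)),\qquad\zeta(t)=2\kappa\coth2\kappa t .
\]
Then, on $(0,t_1)$, we have $\mu>0$ and
\begin{equation}\label{ricc}
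\frac{d}{dt}(\mu\zeta)+\mu\zeta^2+(u_1+u_2)\mu<0 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
With $\theta(0)=0$ we have $b\cos\theta=\cosh\kappa t$ and $b\sin\theta=\kappa^{-1}\sinh\kappa t$. Thus $\theta$ increases to $\theta_\infty=\tan^{-1}(1/\kappa)\le\pi/4$, and $\mu>0$. Since $\dot\zeta+\zeta^2=4u_1$ and $u_1+u_2\le2u_1+2$, it suffices to show
\begin{equation}\label{goal}
-\zeta\dot\mu/\mu>6u_1+2 .
\end{equation}
The quantity $-\dot\mu/\mu=2b^{-2}\cot2(\theta(t_1)-\theta)+2\dot b/b$ strictly decreases when $\theta(t_1)$ is replaced by $\theta_\infty$. With $\varepsilon=1/u_1\in(0,1]$, the corresponding weight is a constant multiple of
\[
\mu_\infty=\frac{e^{-\kappa t}(\cosh\kappa t+\varepsilon\sinh\kappa t)}{(\cosh^2\kappa t+\varepsilon\sinh^2\kappa t)^2}.
\]
Put $s=\tanh\kappa t\in(0,1)$, so that $\zeta=\kappa(1+s^2)/s$. Then
\[
-\frac{\zeta\dot\mu_\infty}{u_1\mu_\infty}
=\frac{1+s^2}{s}\left[\frac{(1-\varepsilon)(1-s)}{1+\varepsilon s}+\frac{4(1+\varepsilon)s}{1+\varepsilon s^2}\right]
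=4+4\varepsilon+(1-\varepsilon)B,
\]
where
\[
B=\frac{(1-s)(1+s^2)}{s(1+\varepsilon s)}+\frac{4(1+\varepsilon)s^2}{1+\varepsilon s^2}.
\]
Using $1+\varepsilon s^2\le1+\varepsilon s$ and $4s^2-2s\ge-\frac14$, we obtain
\[
(1+\varepsilon s)(B-2)\ge\frac1s+s+3s^2-3+\varepsilon(4s^2-2s)
\ge\frac1s+s+3s^2-\frac{13}4=\frac{(s-\frac12)^2(3s+4)}s\ge0 .
\]
Hence $-\zeta\dot\mu_\infty/\mu_\infty\ge u_1(6+2\varepsilon)=6u_1+2$, and (\ref{goal}) follows.
\end{IEEEproof}

\begin{proposition}[Fastest expansion]\label{expand}
Let $u_1\ge1$ and $u_2\le u_1+2$. For every admissible potential, every $n$, every $\beta\in(0,\infty]$ and every $t$,
\begin{equation}\label{third}
a(t)\le b_X(t)^2,\qquad c(t)\ge b_X(t)^{-2}.
\end{equation}
If $a(t_1)=b_X(t_1)^2$, then $J=g=0$ almost everywhere on $[0,t_1]$, for the reference $b_X$.
\end{proposition}

\begin{IEEEproof}
Take $b=b_X$ and write $\bar u=u_1+u_2$. Initially $\eta=\dot\eta=J=0$, so (\ref{green}) reads
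\[
\eta(t_1)=\int_0^{t_1}\mu\,(2J-b^2g)\,dt .
\]
Put $\lambda=2\mu\zeta/\bar u$. By (\ref{Jdot}) and $f\le\bar ug$,
\[
\frac{d}{dt}(\lambda J)\le\dot\lambda J+\lambda b\sqrt{2\bar ugJ}
\le\mu b^2g+\left(\dot\lambda+\frac{\bar u\lambda^2}{2\mu}\right)J .
\]
By (\ref{ricc}), the coefficient of $J$ equals $-2\mu-w$ for a function $w>0$ on $(0,t_1)$. The product $\lambda J$ vanishes at $t_1$ because $\mu(t_1)=0$. It also tends to zero at $t=0$, because $\lambda=O(1/t)$ and (\ref{Jdot}) implies $J=O(t^2)$. Integration gives
\[
\eta(t_1)\le-\int_0^{t_1}wJ\,dt\le0 .
\]
This is the first inequality in (\ref{third}), and the second follows from $ac\ge1$. If $\eta(t_1)=0$, then $J=0$ on $[0,t_1]$. It follows that $\int\mu b^2g\,dt=0$, and so $g=0$ almost everywhere.
\end{IEEEproof}

\begin{proposition}[Fastest stopping]\label{stop}
For every admissible potential and $0\le s\le T$ with $s<\pi/2\nu$,
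\[
a(T-s)\ge b_Y(s)^2\left(1-|\gamma^{-2}a(T)-1|-|r(T)|\right).
\]
If $a(T)=\gamma^2$, $r(T)=0$ and equality holds, then $J=g=0$ almost everywhere on $[T-s,T]$, for the reference $b_Y(T-t)$.
\end{proposition}

\begin{IEEEproof}
Use (\ref{green}) with $u=u_2$, $b(t)=b_Y(T-t)$ and $t_0=T$. Here $\frac12b^2\dot\eta=r$ at time $T$, and
\[
\theta(T)-\theta(T-s)=\tan^{-1}\frac{\tan\nu s}{\gamma^2\nu}<\frac\pi2 .
\]
Since $J\ge0$ and $g\le0$, the integral in (\ref{green}) is nonnegative. It vanishes only if $J=g=0$ almost everywhere.
\end{IEEEproof}

\subsection{The classical flow of a frictionless process}

For larger $u_2$ the estimate (\ref{third}) can fail. We use instead the fact that, at positive temperature, the target prescribes the populations of all levels. Put $\Psi=D^{-1}\Phi_T$.

\begin{lemma}[Classical constraints]\label{class}
Let $\beta<\infty$ and let $T$ be feasible. For every $\delta>0$ there is an admissible potential on $[0,T]$ such that
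\begin{equation}\label{approx}
\bigl||\Psi(z)|-|z|\bigr|\le\delta,\qquad|\Psi(z)+\Psi(-z)|\le\delta\qquad\text{for }|z|\le1 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $V_k$ be as in the definition of feasibility, and put $\hat U_k=S^*U_k(T)$. Then $\|[\rho_\beta,\hat U_k]\|\to0$. Let $\Pi_j$ be an eigenprojection of $H$ and $\varrho_j$ the corresponding eigenvalue of $\rho_\beta$. This eigenvalue is isolated and $(\rho_\beta-\varrho_j)\hat U_k\Pi_j=[\rho_\beta,\hat U_k]\Pi_j$, so $\|(1-\Pi_j)\hat U_k\Pi_j\|\to0$. Consequently
\begin{equation}\label{comm}
\|[\chi(H),\hat U_k]\psi\|\to0,
\end{equation}
uniformly over functions with $|\chi|\le1$ and over $\psi$ in compact subsets of $L^2$.

Say that a unit vector is \emph{localized at} $w$ if it equals $W(w)\varphi$ with $\|H\varphi\|\le C_1$. Let $\psi_z=W(z)\varphi_0$, where $\varphi_0$ is the ground state of $H$. By Lemma \ref{loc} we can choose $C_1$, independently of $k$ and $z$, so that $\psi_z$ is localized at $z$ and $\hat U_k\psi_z$ is localized at $\Psi_k(z)$. There is a constant $L$, depending only on $C_1$ and $n$, with the following two properties.

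(i) If $\psi$ is localized at $w$, its spectral component in $\{|\sqrt{2H}-|w||>L/2\}$ has norm at most $1/4$. Indeed, $W(w)^*(2H-|w|^2)W(w)=2H+2w\cdot\hat z$, so
\[
\|(\sqrt{2H}-|w|)\psi\|\le\frac{\|(2H-|w|^2)\psi\|}{\sqrt n+|w|}
\]
is bounded, and Chebyshev's inequality applies.

(ii) If $\psi,\psi'$ are localized at $w,w'$ and $\|\psi-\psi'\|\le1$, then $|w-w'|\le L$. Indeed $|\av{\psi',\psi}|\ge1/2$, while
\[
(w'-w)\av{\psi',\psi}=\av{\psi',(\hat z-w)\psi}-\av{(\hat z-w')\psi',\psi}
\]
is bounded.

Fix $R>0$. The vectors $\psi_z$ with $|z|\le R$ form a compact set. Let $\chi(H)$ be the projection on $\{|\sqrt{2H}-|z||\le L/2\}$. By (i) and (\ref{comm}), $\|\chi(H)\hat U_k\psi_z\|>1/2$ for all $|z|\le R$ when $k$ is large. Applying (i) to $\hat U_k\psi_z$ then gives $||\Psi_k(z)|-|z||\le L$.

Now let $\chi(H)=e^{i\pi(H-n/2)}$, the parity operator. The vector $\chi(H)\hat U_k\psi_z$ is localized at $-\Psi_k(z)$, and $\hat U_k\chi(H)\psi_z=\hat U_k\psi_{-z}$ is localized at $\Psi_k(-z)$. By (\ref{comm}) and (ii), $|\Psi_k(z)+\Psi_k(-z)|\le L$ for $|z|\le R$ and large $k$.

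The potential $R^{-2}V_k(t,Rx)$ is admissible, and its map $\Psi$ is $z\mapsto\Psi_k(Rz)/R$. Taking $R=L/\delta$ proves (\ref{approx}).
\end{IEEEproof}

\begin{proposition}[One degree of freedom]\label{oned}
If $n=1$, $\beta<\infty$ and $T$ is feasible, then $T\ge T_*$.
\end{proposition}

\begin{IEEEproof}
Take $V$ satisfying (\ref{approx}), and write $N(u)=D^{-1}M_u(T)\in SL_2(\R)$. For a unit vector $e\in\R^2$, let $x_\pm(t)$ be the classical trajectories starting at $\pm e$. Their half difference solves $\ddot y+u_ey=0$ with initial data $e$, where
\[
u_e(t)=\int_0^1V''\bigl(t,sx_+(t)+(1-s)x_-(t)\bigr)\,ds\in[-u_1,u_2].
\]
Therefore
\begin{equation}\label{chord}
|N(u_e)e|=\tfrac12|\Psi(e)-\Psi(-e)|\le1+\delta .
\end{equation}
The map $e\mapsto u_e$ is even and continuous into $L^1$, so it is defined on $\R P^1$.

Suppose that $\|N(u)\|>1+\delta$ for every harmonic control $u$. The two singular values of $N(u)$ are then distinct, and the direction $v(u)\in\R P^1$ of greatest stretching depends continuously on $u$. The set of controls is convex, so the circle map $e\mapsto v(u_e)$ has degree zero. It therefore has a fixed point $e$. At this point $|N(u_e)e|=\|N(u_e)\|>1+\delta$, contrary to (\ref{chord}).

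Thus for every $\delta>0$ some control has $\|N(u)\|\le1+\delta$. The set of controls is weak-$*$ compact and $N$ is weak-$*$ continuous, so some control has $\|N(u)\|\le1$. As $\det N(u)=1$, this matrix is orthogonal. Hence $M_u(T)M_u(T)^{\mathsf T}=D^2$, which says that $(b_u,\dot b_u)(T)=(\gamma,0)$.
\end{IEEEproof}

In higher dimensions the difference of two trajectories no longer solves a scalar equation. Volumes of Lagrangian planes, however, can still be compared with scalar solutions. Let
\[
b_{\max}=\max\{b_u(T):-u_1\le u\le u_2\}.
\]

\begin{lemma}[Volume comparison]\label{vol}
Let $A(t)$ be a measurable symmetric $n\times n$ matrix with $-u_1I\le A\le u_2I$. If $\ddot Q+AQ=0$, $Q(T)=0$ and $\dot Q(T)=I$, then
\[
\det\bigl(Q^{\mathsf T}Q+\dot Q^{\mathsf T}\dot Q\bigr)(0)\le b_{\max}^{2n}.
\]
\end{lemma}

\begin{IEEEproof}
For $n=1$ and $A=u$, the data at time zero are $M_u(T)^{-1}(0,1)^{\mathsf T}$. This vector has length $b_u(T)$, which proves the claim.

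For general $n$, reverse time and discretize with step $\tau=T/m$:
\begin{equation}\label{scheme}
Q_k=Q_{k-1}+\tau P_{k-1},\qquad P_k=P_{k-1}-K_kQ_k,\qquad Q_0=0,\quad P_0=I .
\end{equation}
Here $K_k$ is the integral of the reversed $A$ over the $k$th step, so $-u_1\tau I\le K_k\le u_2\tau I$. The scheme converges as $m\to\infty$, uniformly in $A$. It is therefore enough to bound $\det(Q_m^{\mathsf T}Q_m+P_m^{\mathsf T}P_m)$ by the $n$th power of the maximum of the same quantity for the scalar scheme.

Each $\det Q_k$ with $k\ge1$ is a polynomial in the matrices $K_l$ and is nonzero when they all vanish. By density we may assume that all these $Q_k$ are invertible. We claim that $Z_k=P_kQ_k^{-1}$ is symmetric, and that there are $n$ solutions $(y_{j,k},q_{j,k})$ of the scalar scheme, with coefficients in $[-u_1\tau,u_2\tau]$, such that
\[
|\det Q_k|=\prod_j|y_{j,k}|,\qquad\text{and $Z_k$ has eigenvalues }q_{j,k}/y_{j,k}.
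\]
This holds for $k=1$, where $Q_1=\tau I$ and $Z_1=\tau^{-1}I-K_1$. The first half of a later step multiplies $Q$ on the left by $I+\tau Z$ and replaces $Z$ by $Z(I+\tau Z)^{-1}$. On the determinant and the eigenvalues, this is exactly the scalar step $y_j\mapsto y_j+\tau q_j$. The second half fixes $Q$ and replaces $Z$ by $Z-K_k$. By Weyl's inequalities it subtracts from each ordered eigenvalue a number in $[-u_1\tau,u_2\tau]$. Taking these numbers as the scalar coefficients completes the induction. Finally,
\[
\det(Q_m^{\mathsf T}Q_m+P_m^{\mathsf T}P_m)=(\det Q_m)^2\det(I+Z_m^2)=\prod_j(y_{j,m}^2+q_{j,m}^2),
\]
which is the required bound.
\end{IEEEproof}

\begin{proposition}[Any number of degrees of freedom]\label{anyn}
If $\beta<\infty$ and $T$ is feasible, then $b_{\max}\ge\gamma$ and $T_*\le T+\pi/2\nu$.
\end{proposition}

\begin{IEEEproof}
Let $\Psi_\delta$ be the maps from Lemma \ref{class}. By (\ref{hess}), they and their inverses are uniformly Lipschitz, and $|\Psi_\delta(0)|\le\delta$. Along a sequence $\delta\to0$ they converge locally uniformly, together with their inverses, to a bi-Lipschitz homeomorphism $\Psi_0$. On the unit ball $\Psi_0$ is odd and preserves the norm. It maps each centered sphere in this ball injectively into itself, and hence onto itself. So $\Psi_0^{-1}$ is also odd and norm-preserving there.

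Let $\mathbb B$ be the closed unit ball of $\R^n$, and define
\[
\Gamma_\delta:\mathbb B\to\R^{2n},\qquad\Gamma_\delta(w)=\Psi_\delta^{-1}(0,w).
\]
For $\delta>0$ this is the initial point of the trajectory ending at $(0,w/\gamma)$. Its differential is $\gamma^{-1}(Q(0),\dot Q(0))$, with $Q$ as in Lemma \ref{vol} and $A=\nabla^2V$ along the trajectory. Hence the $n$-dimensional Jacobian of $\Gamma_\delta$ is at most $(b_{\max}/\gamma)^n$.

The Jacobian is the Euclidean norm of the vector of $n\times n$ minors. Minors are weak-$*$ continuous along uniformly convergent sequences of uniformly Lipschitz maps \cite{Dacorogna}. The same bound thus holds almost everywhere for $\Gamma_0$, and the area formula gives
\begin{equation}\label{upper}
\mathcal H^n(\Gamma_0(\mathbb B))\le(b_{\max}/\gamma)^n\,\mathcal H^n(\mathbb B).
\end{equation}

We now bound this volume from below. For $0<s\le1$, the odd map $\Gamma_0$ sends the sphere $\Sigma_s=\{|w|=s\}$ into the sphere of radius $s$ in $\R^{2n}$. Apply the Borsuk--Ulam theorem to its composition with any linear map $\R^{2n}\to\R^{n-1}$. It shows that $\Gamma_0(\Sigma_s)$ meets every linear subspace of dimension $n+1$ in at least two points. A great $(n-1)$-sphere meets almost every such subspace in exactly two points.

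By the spherical Crofton formula \cite[3.2.48]{Federer}, the $(n-1)$-measure of a rectifiable subset of the sphere is a constant times its mean number of intersections with these subspaces. Therefore $\mathcal H^{n-1}(\Gamma_0(\Sigma_s))\ge\mathcal H^{n-1}(\Sigma_s)$. The coarea formula for the $1$-Lipschitz function $|z|$ now gives
\[
\mathcal H^n(\Gamma_0(\mathbb B))\ge\int_0^1\mathcal H^{n-1}(\Gamma_0(\Sigma_s))\,ds\ge\mathcal H^n(\mathbb B).
\]
Comparison with (\ref{upper}) proves $b_{\max}\ge\gamma$.

Choose a harmonic control with $b(T)\ge\gamma$, and put $I(t)=\dot b^2+u_2b^2+b^{-2}$ and $I_\gamma=u_2\gamma^2+\gamma^{-2}$. We have $I(0)=u_2+1<I_\gamma$, and $I\ge I_\gamma$ whenever $b=\gamma$. Hence there is a first time $t_1\le T$ with $I(t_1)=I_\gamma$. Since $\dot I=2(u_2-u)b\dot b$, the function $I$ cannot increase while $\dot b<0$, so $\dot b(t_1)\ge0$.

From $t_1$ on, use the control $u_2$. Then $I$ is constant, and $b^2$ oscillates sinusoidally with frequency $2\nu$ and maximum $\gamma^2$. As $\dot b(t_1)\ge0$, the point $(\gamma,0)$ is reached within a further time $\pi/2\nu$.
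\end{IEEEproof}

\subsection{The minimum time}

\begin{theorem}\label{main}
Let $\gamma>1$, $u_2\ge1$ and $-u_1<u_2$.
\begin{enumerate}
\item If $u_1\ge1$ and $u_2\le u_1+2$, then for every $n\ge1$ and every $\beta\in(0,\infty]$,
\[
\mathcal T=T_*=T_0,
\]
with $T_0$ given by (\ref{T0}). An admissible potential that reaches $\sigma$ at time $T_0$ coincides, for almost every $t$, with the one-switching harmonic control up to an affine function of $x$.
\item If $n=1$ and $\beta<\infty$, then $\mathcal T=T_*$.
\item For every $n\ge1$ and $\beta<\infty$,
\[
T_*-\frac{\pi}{2\sqrt{u_2}}\le\mathcal T\le T_* .
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Parts 2 and 3 follow from Propositions \ref{oned} and \ref{anyn}. For part 1, recall that $\mathcal T\le T_*\le T_0$. Let $T$ be feasible, with final states $\rho_k\to\sigma$.

We first show that the moments converge. By Lemma \ref{loc} with $z=0$, we have $\rho_k=W(w_k)\tilde\rho_kW(w_k)^*$ with $\tr H\tilde\rho_kH$ bounded. The points $w_k$ are bounded, since otherwise the position or momentum distributions would escape to infinity along a subsequence. Hence $\tr H\rho_kH$ is bounded, and every observable of degree at most two in $x,p$ has a bounded second moment. Its distributions converge in total variation, so its means converge. In particular $a_k(T)\to\gamma^2$ and $r_k(T)\to0$.

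Propositions \ref{expand} and \ref{stop} now give
\begin{equation}\label{meet}
b_Y(s)\le b_X(T-s)\qquad\text{for }0\le s\le\min(T,t_Y).
\end{equation}
Suppose that $T<T_0$. If $T\ge t_Y$, then $b_X(T-t_Y)<b_X(t_X)=b_Y(t_Y)$. If $T<t_Y$, then $b_X(0)<b_X(t_X)=b_Y(t_Y)<b_Y(T)$. Both contradict (\ref{meet}), so $\mathcal T=T_0$.

Finally, suppose that $\sigma$ is reached at time $T_0$. Both propositions then hold with equality at $t_X$. Thus $J=g=0$ almost everywhere, with $u=-u_1$ before $t_X$ and $u=u_2$ after it. The state $\rho_\beta$ is the only minimizer of $\tr\rho H$ on its unitary orbit. For $\beta<\infty$ this holds because the excess energy is $\beta^{-1}$ times the relative entropy with respect to $\rho_\beta$. For $\beta=\infty$ it holds because the ground state is simple.

So $J=0$ forces $\rho(t)$ to be Gaussian, with an everywhere positive position density. By Lemma \ref{mom}, $g=0$ implies $f=0$. Hence $F$ vanishes identically, and $V-u|x|^2/2$ is affine.
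\end{IEEEproof}

The moment argument also applies to quantum gases.

\begin{corollary}\label{gas}
Let $u_1\ge1$ and $1\le u_2\le u_1+2$. The bounds (\ref{third}) hold, and the minimum time for exact transfer is $T_0$, in each of the following cases.
\begin{enumerate}
\item The system consists of $N$ identical bosons or fermions, $V$ is admissible and permutation-symmetric, and $\rho_\beta$ is the Gibbs state on the symmetric or antisymmetric subspace.
\item The system is a two-dimensional condensate,
\[
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi+g_0|\psi|^2\psi,\qquad g_0\ge0,
\]
with $V$ admissible and $\psi,\nabla\psi,x\psi\in C([0,T];L^2)$. The initial state and the target are the normalized minimizers of $\av H+\frac{g_0}2\|\psi\|_4^4$ and $\av{H_\gamma}+\frac{g_0}2\|\psi\|_4^4$. Here $E$ is the first minimum, and $c=(\av{|\tilde p|^2}+g_0\|\psi\|_4^4)/E$.
\end{enumerate}
\end{corollary}

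\begin{IEEEproof}
The lower bound for exact transfer uses only the initial and final moments, the equations (\ref{heis}), and passivity under the gauge transformations, translations and dilations in Lemma \ref{mom}. In case 1 these transformations preserve the subspace, and the proof is unchanged.

In case 2 the quartic term is invariant under gauge transformations and translations, and it scales like the kinetic energy. Minimality of the initial state therefore replaces passivity. It also gives $(a,r,c)(0)=(1,0,1)$ and shows that the target is the dilated initial state. Equations (\ref{heis}) are the standard virial and energy identities \cite{Carles,Cazenave}.

In both cases the one-switching control reaches the target by the scaling solution \cite{Lewis,Muga}.
\end{IEEEproof}

\section{EXAMPLES}\label{examples}

First take $u_1=u_2=1$, the case used in \cite{Hoffmann} to discuss the third law. In physical units the constraint is $\|\nabla^2V\|\le m\omega_0^2$. Theorem \ref{main} and (\ref{T0}) give the exact minimum duration
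\[
\frac1{\omega_0}\left(\frac12\ln\frac{\omega_0}{\omega_T}+\frac\pi4\right)
\]
for any number of particles and any initial temperature. Proposition \ref{expand} applies also to processes that are not frictionless. It shows that the mean kinetic energy at time $t$ is at least its initial value divided by $\cosh2\omega_0t$.

Next take $u_1=1$ and $u_2=50$, where the optimal harmonic trajectories of \cite{SSL} spiral around the initial point for large $\gamma$. At positive temperature these spirals are optimal among all potentials on the line. In higher dimensions they can be improved by at most $\pi/(2\sqrt{50})<0.23$, however large $n$ and $\gamma$ are.

For the confining traps of \cite{StefExp} we have $-u_1=\gamma^{-4}$ and $u_2=1$, and the possible gain is at most $\pi/2$. In this case and for any fixed bounds, Gronwall's inequality gives $T_*\ge C^{-1}\ln\gamma$, so $\mathcal T/T_*\to1$ as $\gamma\to\infty$ at positive temperature. The best exponential rate of frictionless cooling among all admissible potentials is thus the harmonic one.

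The last example shows why two arguments were needed. Let $n=2$, $u_1\ge1$ and $u_2>3u_1$. Put $m_0=(u_2-u_1)/2$ and $d=(u_1+u_2)/2$. Choose $\phi$ and $\alpha\in\mathbb C$ with
\[
\cos\phi=\frac d{2m_0},\qquad\alpha^2=-m_0+de^{i\phi},\qquad\operatorname{Re}\alpha>0 .
\]
Then $|\alpha|^2=m_0$ and $(\operatorname{Re}\alpha)^2=d^2/4m_0$. Identify $\R^2$ with $\mathbb C$, and consider the rotating saddle with Hessian
\[
A(t)x=m_0x-d\,e^{i(\phi+2t\operatorname{Im}\alpha)}\,\bar x .
\]
This matrix is symmetric with eigenvalues $-u_1$ and $u_2$, and $x(t)=e^{\alpha t}$ solves $\ddot x+Ax=0$. Since the dynamics is linear, $a(t)$ is at least a positive constant times $e^{2t\operatorname{Re}\alpha}$. But
\[
(\operatorname{Re}\alpha)^2-u_1=\frac{(u_2-3u_1)^2}{8(u_2-u_1)}>0,
\]
so the first bound in (\ref{third}) fails for large $t$. For $u_1=1$, the condition $u_2\le3$ in Proposition \ref{expand} is therefore sharp. The rotating trap accelerates the expansion in one direction, whereas frictionless cooling requires the growth of an $n$-dimensional volume, which Lemma \ref{vol} controls.

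\section{CONCLUSION AND FUTURE WORK}

We have compared harmonic frictionless cooling with every process that obeys the same curvature bounds. For $u_1\ge1$ and $1\le u_2\le u_1+2$, the one-switching control is the exact solution of the many-body problem. For the other bounds and positive temperature, the harmonic minimum time is exact in one dimension and is within a quarter period of the true minimum in every dimension. This answers the question raised in \cite{StefExp} for closed systems with potentials of bounded curvature.

Two cases remain open outside the range of part 1 of Theorem \ref{main}. We do not know whether the quarter period can be removed when $n\ge2$. We also have not determined the minimum time at zero temperature, where only one population is prescribed and Lemma \ref{class} is unavailable. Singular interactions, apart from the condensate of Corollary \ref{gas}, lie outside the class considered here. Since the moment argument relies on scale invariance, the unitary Fermi gas is a natural next case.

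\begin{thebibliography}{99}

\bibitem{Mabuchi} H. Mabuchi and N. Khaneja, ``Principles and applications of control in quantum systems,'' {\it Int. J. Robust Nonlinear Control}, vol. 15, pp. 647--667, 2005.

\bibitem{Review} D. Gu\'ery-Odelin, A. Ruschhaupt, A. Kiely, E. Torrontegui, S. Mart\'inez-Garaot, and J. G. Muga, ``Shortcuts to adiabaticity: Concepts, methods, and applications,'' {\it Rev. Mod. Phys.}, vol. 91, 045001, 2019.

\bibitem{BCT} K. Beauchard, J.-M. Coron, and H. Teismann, ``Minimal time for the bilinear control of Schr\"odinger equations,'' arXiv:1401.6828, 2014.

\bibitem{Salamon} P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, ``Maximum work in minimum time from a conservative quantum system,'' {\it Phys. Chem. Chem. Phys.}, vol. 11, pp. 1027--1032, 2009.

\bibitem{Chen} X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Gu\'ery-Odelin, and J. G. Muga, ``Fast optimal frictionless atom cooling in harmonic traps: Shortcut to adiabaticity,'' {\it Phys. Rev. Lett.}, vol. 104, 063002, 2010.

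\bibitem{SSL} D. Stefanatos, H. Schaettler, and J.-S. Li, ``Time-optimal frictionless atom cooling in harmonic traps,'' arXiv:1203.0046, 2012. Full version: {\it SIAM J. Control Optim.}, vol. 49, pp. 2440--2462, 2011.

\bibitem{StefTAC} D. Stefanatos, ``Minimum-time transitions between thermal equilibrium states of the quantum parametric oscillator,'' arXiv:1603.01545, 2016.

\bibitem{HAS} K. H. Hoffmann, B. Andresen, and P. Salamon, ``Optimal control of a collection of parametric oscillators,'' {\it Phys. Rev. E}, vol. 87, 062106, 2013.

\bibitem{Hoffmann} K. H. Hoffmann, P. Salamon, Y. Rezek, and R. Kosloff, ``Time-optimal controls for frictionless cooling in harmonic traps,'' {\it Europhys. Lett.}, vol. 96, 60015, 2011.

\bibitem{StefExp} D. Stefanatos, ``An exponential bound in the quest for absolute zero,'' arXiv:1706.07483, 2017.

\bibitem{Lu} X.-J. Lu, X. Chen, J. Alonso, and J. G. Muga, ``Fast transitionless expansions of Gaussian anharmonic traps for cold atoms: Bang-singular-bang control,'' arXiv:1401.1352, 2014.

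\bibitem{Casulleras} S. Casulleras, P. T. Grochowski, and O. Romero-Isart, ``Optimization of static potentials for large delocalization and non-Gaussian quantum dynamics of levitated nanoparticles under decoherence,'' arXiv:2406.19932, 2024.

\bibitem{Masanes} L. Masanes and J. Oppenheim, ``A general derivation and quantification of the third law of thermodynamics,'' {\it Nat. Commun.}, vol. 8, 14538, 2017.

\bibitem{Lewis} H. R. Lewis and W. B. Riesenfeld, ``An exact quantum theory of the time-dependent harmonic oscillator and of a charged particle in a time-dependent electromagnetic field,'' {\it J. Math. Phys.}, vol. 10, pp. 1458--1473, 1969.

\bibitem{Pusz} W. Pusz and S. L. Woronowicz, ``Passive states and KMS states for general quantum systems,'' {\it Comm. Math. Phys.}, vol. 58, pp. 273--290, 1978.

\bibitem{Oh} Y.-G. Oh, ``Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds,'' {\it Invent. Math.}, vol. 101, pp. 501--519, 1990.

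\bibitem{Fujiwara} D. Fujiwara, ``A construction of the fundamental solution for the Schr\"odinger equation,'' {\it J. Analyse Math.}, vol. 35, pp. 41--96, 1979; ``Remarks on convergence of the Feynman path integrals,'' {\it Duke Math. J.}, vol. 47, pp. 559--600, 1980.

\bibitem{Dacorogna} B. Dacorogna, {\it Direct Methods in the Calculus of Variations}, 2nd ed., Springer, New York, 2008.

\bibitem{Federer} H. Federer, {\it Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{Carles} R. Carles, ``Nonlinear Schr\"odinger equation with time dependent potential,'' {\it Commun. Math. Sci.}, vol. 9, pp. 937--964, 2011.

\bibitem{Cazenave} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes, vol. 10, American Mathematical Society, Providence, 2003.

\bibitem{Muga} J. G. Muga, X. Chen, A. Ruschhaupt, and D. Gu\'ery-Odelin, ``Frictionless dynamics of Bose-Einstein condensates under fast trap variations,'' {\it J. Phys. B}, vol. 42, 241001, 2009.

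\end{thebibliography}
\end{document}
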